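\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=26mm,vmargin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}

\newcommand{\cost}{\mathcal{C}}
\newcommand{\lens}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Overhang Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

What is the largest distance $D(n)$ by which a balanced pile of $n$ equal frictionless blocks of unit length can project beyond the edge of a table? It has been known since 2007 that $D(n)$ has order $n^{1/3}$. We prove that $D(n)/n^{1/3}$ tends to a limit, and we determine the limit.

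The question is an old one; see Coffin~\cite{C23} and the history in~\cite{PZ}. With one block per level the answer is about $\frac12\ln n$, and Hall~\cite{H05} doubled this by using counterweights. Paterson and Zwick~\cite{PZ} then discovered their parabolic stacks, which give
\[
D(n)\ge (3n/16)^{1/3}-\tfrac14\approx 0.57\,n^{1/3}.
\]
Their experiments with other brick-wall stacks, shaped like vases and oil lamps, suggested that $1.02\,n^{1/3}$ is attainable. In the other direction, Paterson, Peres, Thorup, Winkler, and Zwick~\cite{PPTWZ} proved that $D(n)\le 6n^{1/3}$ and indicated that $6$ can be lowered to $4.5$ for large~$n$. Both papers ask for the true constant. Later work has treated the underlying diffusion problem on graphs~\cite{FPR}, unequal blocks~\cite{GS}, and small values of~$n$~\cite{ZZC}. The last of these papers still quotes the general bounds above.

The constant comes from a first-order differential equation. For $p>0$ and $k\ge0$, consider the weighted mean
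\begin{equation}\label{eq:h}
h(p,k)=\frac{\int_p^{p+1}y^{2/3}(k+y)^{-3/2}\,dy}{\int_p^{p+1}y^{-1/3}(k+y)^{-3/2}\,dy}.
\end{equation}
We shall see that the problem
\begin{equation}\label{eq:ode}
\frac{dk}{dp}=1+\frac{2k}{h(p,k)},\qquad k(0)=0,
\end{equation}
has a unique nonnegative solution, and that $\Lambda=\lim_{p\to\infty}k(p)/p^2$ exists. Our main result, Theorem~\ref{thm:main}, is that
\[
D(n)=(c+o(1))\,n^{1/3},\qquad\text{where}\quad c=\Bigl(\frac{9}{2\Lambda}\Bigr)^{1/3}.
\]
Simple comparisons prove that $1.169<c<1.276$. A coarse numerical integration of~\eqref{eq:ode}, on which no proof depends, gives $c\approx1.23$. We also show that brick-wall stacks fall short of the optimum by more than $5\%$, which answers another question from~\cite{PZ}.

\begin{figure}[ht]
\centering
\setlength{\unitlength}{5mm}
\begin{picture}(17,4)
\multiput(0,0)(4,0){4}{\framebox(3,1){}}
\multiput(2,1)(4,0){4}{\framebox(3,1){}}
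\multiput(0,2)(4,0){4}{\framebox(3,1){}}
\multiput(2,3)(4,0){4}{\framebox(3,1){}}
\end{picture}
\caption{A gapped wall. The gaps have length $\frac13$.}\label{fig:wall}
\end{figure}

The reason for this shortfall is easy to describe. A stack must spread out the force that it receives from the table. If the force has density $\rho$ per unit length, a block in a brick wall increases its second moment by at most $\rho/4$. A block in the wall of Figure~\ref{fig:wall} carries a force of $4\rho/3$. It can receive this at distance $\frac16$ from its center and pass it on at distance~$\frac12$, for a gain of $8\rho/27$. Paterson and Zwick mentioned gaps and other displacements as possible improvements, and this wall turns out to be the best. Our stacks consist of such walls, interrupted by large holes through which the force travels in widely spaced pillars.

We take from~\cite{PPTWZ} the view of a stack as a controlled diffusion of mass. Our upper bound also builds on the extreme moves of that paper and on its inequality between spread and second moment. We sharpen the inequality by counting corners. We also apply it to displacements of the blocks, working downward, whereas~\cite{PPTWZ} applies it to forces, working upward. The duality between forces and displacements is noted in~\cite[Section~6]{PZ}. The two bounds are matched by means of a field of extremals, a classical device of Weierstrass and Hilbert.

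Section~\ref{sec:chords} fixes the model and proves two inequalities that hold for every stack. Section~\ref{sec:walls} turns solutions of a continuous problem into stacks. Section~\ref{sec:flows} constructs solutions from~\eqref{eq:ode} and obtains the lower bound. The matching upper bound is in Section~\ref{sec:upper}, and Section~\ref{sec:open} lists some remaining questions.

\section{Stacks and their chords}\label{sec:chords}

We use the model of~\cite{PZ}. Blocks are homogeneous rectangles of length~$1$, weight~$1$, and equal height. They lie in horizontal rows, without overlapping, above a table whose top is the half-line $x\le0$. A stack is \emph{balanced} if there are vertical compressive forces at the contacts under which the total force and the total moment on each block vanish. Its \emph{overhang} is the largest $x$-coordinate of a point of a block.

A \emph{loaded} stack may also have point weights attached to its blocks, and these count toward its weight. The maximum overhang of a balanced loaded stack of weight $n$ is $D^*(n)$, so $D(n)\le D^*(n)$. The only property of \emph{brick-wall} stacks that we need is that all ends of blocks lie in one translate of $\frac12\mathbb Z$. Throughout, $x_+=\max(x,0)$ and
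\[
\kappa=\tfrac4{27}.
\]

\begin{definitions}[Chords, tiles, cost]
Given a stack with overhang $d$, number its blocks $B_1,\dots,B_N$ from the top row down, and let $B_i$ lie over $[x_i,x_i+1]$. Put $\psi_0(x)=(x-d+1)_+$. The $i$th \emph{chord} is the affine function $\varphi_i$ that agrees with $\psi_{i-1}$ at $x_i$ and $x_i+1$, and $\psi_i=\max(\psi_{i-1},\varphi_i)$. The $i$th \emph{tile} is
\[
T_i=\{(x,y):\psi_{i-1}(x)<y\le\psi_i(x)\}.
\]
Its area is $A_i$, its \emph{height} is $y_i=\varphi_i(x_i)$, and its \emph{energy} is $e_i=\frac12\int(\psi_i'-\psi_{i-1}')^2\,dx$. The \emph{cost} of the stack is $\cost=\sum_i\varphi_i(x_i+\frac12)$.
\end{definitions}

Each $\psi_i$ is convex, nondecreasing, and piecewise linear. It equals $\varphi_i$ over $B_i$ and $\psi_{i-1}$ elsewhere. In particular it vanishes far to the left, and $\psi_i(d)=1$. The tiles are disjoint and convex.

\begin{lemma}\label{lem:dual}
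A balanced loaded stack of weight $n$ satisfies $\frac12\le\cost\le n\,\psi_N(0)$.
\end{lemma}

\begin{proof}
A block over $[d-1,d]$ contributes at least $\frac12$ to $\cost$. For the second inequality, multiply each force acting on $B_i$, counted as positive if it points upward, by the value of $\varphi_i$ at its position. These products sum to zero, since $\varphi_i$ is affine and $B_i$ is in equilibrium. Now add over~$i$. If $B_j$ rests on $B_i$, then $j<i$, so $\varphi_j=\psi_j\le\psi_i=\varphi_i$ along their contact. Forces between blocks therefore contribute at most~$0$, as do the point weights. The weights of the blocks contribute $-\cost$, and the table contributes at most $n\psi_N(0)$.
\end{proof}

The spread inequality of~\cite{PPTWZ} says, in this language, that $A_i^2\le e_i/6$. The next lemma replaces $\frac16$ by $\kappa$ on average.

\begin{lemma}\label{lem:tiles}
There are numbers $\theta_i>0$ with $A_i^2\le\kappa\theta_ie_i$ and $\sum_i\theta_iy_i\le\cost$. For a brick-wall stack they can be chosen with $\sum_i\theta_iy_i\le\frac{27}{32}\cost$.
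\end{lemma}

\begin{proof}
Suppose that $\psi_{i-1}$ has $\nu=\nu_i$ linear pieces over $B_i$, of lengths $\delta_1,\dots,\delta_\nu$. Let $f=\psi_i-\psi_{i-1}$, and measure $x$ from the center of $B_i$. Then $A_i=-\int xf'=-\int\bar xf'$, where $\bar x$ is the midpoint of the piece containing~$x$. Over $B_i$ we have $\int\bar x^2=\frac1{12}(1-\sum\delta_j^3)\le\frac1{12}(1-\nu^{-2})$. By the Cauchy--Schwarz inequality,
\[
A_i^2\le\frac{1-\nu^{-2}}6\,e_i\le\frac{\nu+9}{81}\,e_i ,
\]
where the last step is equivalent to $(\nu-3)^2(2\nu+3)\ge0$. We take $\theta_i=(\nu_i+9)/12$.

Consider the sum of the $y$-coordinates of the corners of the graph of $\psi_i$. It starts at $0$ and is never negative. Step $i$ removes $\nu_i-1$ corners, each with $y\ge y_i$. It creates corners only at the two ends of the chord, whose $y$-coordinates add up to $2\varphi_i(x_i+\frac12)$. Hence $\sum(\nu_i-1)y_i\le2\cost$. As $\sum y_i\le\cost$, we get $\sum\theta_iy_i\le\cost$.

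In a brick-wall stack $\nu_i\le2$. So $A_i^2\le e_i/8$, and we may take $\theta_i=\frac{27}{32}$.
\end{proof}

\section{Gapped walls}\label{sec:walls}

All our stacks, apart from some towers at the top, are subsets of the wall in Figure~\ref{fig:wall}. We first work with weightless blocks and restore the weights afterward.

\emph{Site} $j\in\mathbb Z$ is the position $x=j/3$, and the $i$th \emph{pair} consists of sites $2i$ and $2i+1$. A block of \emph{index} $i$ lies over $[2i/3,\,2i/3+1]$. It covers pairs $i$ and $i+1$, and its \emph{inner} sites are $2i+1$ and $2i+2$. Rows use even and odd indices alternately. A \emph{segment} is a union of consecutive pairs. All functions on the sites will have finite support, and $\Delta U(j)=U(j-1)-2U(j)+U(j+1)$.

\begin{definitions}[Loads, steps, runs]
A \emph{load} is a nonnegative function on the sites whose support is a union of pairs. An even (odd) \emph{step} replaces a load $\mu$ by a load $\mu+\Delta U$, where $U$ is supported on inner sites of blocks of even (odd) index. A \emph{run} is a sequence of steps, alternately even and odd, of even length. A load or a run is \emph{$m$-strong} if all its nonzero values are at least~$m$. A run \emph{fills} a segment $S$ if all its loads are supported in $S$ and one of them, other than the first and last, has support exactly~$S$.
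\end{definitions}

A step preserves the total and the moment of the load on each block of its parity. It \emph{uses} those blocks on which the total is nonzero. The blocks used by a run form successive rows, and they are in equilibrium, if weightless, when the loads are the forces between the rows. Steps with $U=0$ can always be inserted to correct parity. With this understanding, runs can be concatenated and reversed.

\begin{lemma}\label{lem:straight}
Let $\mu$ and $\nu=\mu+\Delta U$ be loads with the same support $S'$, which contains every site within distance $1$ of the support of~$U$. Suppose that $m>0$, that $H$ is a positive integer, and that
\[
\min(\mu(j),\nu(j))\ge m+|U(j\pm1)|/H\qquad(j\in S').
\]
Then there is an $m$-strong run from $\mu$ to $\nu$, of length at most $H+2$, all of whose loads have support~$S'$.
\end{lemma}

\begin{proof}
For $0\le i<H$, let $U_i$ equal $(i+1)U/H$ on the inner sites of blocks with the parity of $i$, and $iU/H$ on the other sites. Let $U_H=U$. The successive functions $\mu,\mu+\Delta U_0,\dots,\mu+\Delta U_H$ differ in the way required of steps, and they vanish outside~$S'$. Each site has exactly one neighbor that is inner for the other parity. Thus the value of $\mu+\Delta U_i$ at $j$ differs from a convex combination of $\mu(j)$ and $\nu(j)$ by at most $\max|U(j\pm1)|/H$.
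\end{proof}

A union of pairs in a segment $S$ is \emph{$M$-dense} if every pair of $S$ is within $M$ pairs of it.

\begin{lemma}\label{lem:rearrange}
For all $M$ and $C$ there are $H_0$ and $\eta>0$ with the following property. If $\mu$ and $\nu=\mu+\Delta U$ are $m$-strong loads whose supports are $M$-dense in a segment $S$, and $|U|\le Cm$, then there is an $\eta m$-strong run from $\mu$ to $\nu$, of length at most $H_0$, that fills~$S$.
\end{lemma}

\begin{proof}
If a block within $S$ has only its left pair loaded, a step may add
$\frac m{10}(3,-5,1,1)$ to its four sites. This is $\Delta$ applied to $\frac m{10}(0,3,1,0)$. The mirror image deals with a block that has only its right pair loaded. Doing this on all such blocks of one parity gives an $(m/10)$-strong load. After $2M$ steps of this kind, each on a tenth of the previous scale, the support is~$S$.

Treat $\nu$ in the same way. The two resulting loads are $10^{-2M}m$-strong and differ by $\Delta U'$, where $|U'|\le(C+1)m$. As $\Delta U'$ vanishes outside $S$, the function $U'$ vanishes outside $S$ and at its two end sites. Lemma~\ref{lem:straight} joins the two loads in a bounded number of steps, and we finish by reversing the run from~$\nu$.
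\end{proof}

We use this lemma to open and close holes. Suppose that $\mu$ has support $S$, and that $S'$ is $M$-dense in $S$ and contains both end pairs. To \emph{sweep} $\mu$ onto $S'$, divide its value at each site outside $S'$ between the nearest sites of $S'$ on either side, preserving the moment. The result is at least $\mu$ on $S'$ and has the form $\mu+\Delta Z$ with $Z=O(M^2\max\mu)$.

\begin{lemma}\label{lem:weights}
Consider an $m$-strong run from $\mu$ to $\nu$, of length at most $C$, that fills a segment. For each block $B$ that it uses, let $g_B$ be a real function on the support of $\nu$ with the same total and moment as the weight of~$B$. Suppose that $|g_B|\le C$ and that $g_B$ is supported within $C$ sites of~$B$. If $m$ is large enough in terms of $C$, then these blocks, with their weights, can be held in equilibrium by compressive forces, with $\mu$ acting from below and $\nu-\sum_Bg_B$ from above.
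\end{lemma}

\begin{proof}
Call two blocks in adjacent rows \emph{linked} if the load between the rows is positive on a pair that both cover. By changing the forces at the two sites of a link we can transmit a vertical force of either sign with any line of action. The two rows next to a load of full support form a chain of links, and every used block is joined to this chain by a path of at most $C$ links. So $B$ is joined by a path of bounded length to the block of the last row that covers any given site $j$ in the support of~$g_B$.

Reduce the top load at $j$ by $g_B(j)$, and transmit this change along the path to~$B$. The forces that $B$ receives in this way cancel its weight, and the other blocks on the paths are unaffected. Each link lies on boundedly many paths and all lever arms are bounded. Thus each force changes by an amount bounded in terms of $C$, and it remains positive when $m$ is large.
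\end{proof}

We can now pass to a continuous description. Below, $t$ measures height, $a$ is the density of blocks, and $\tau$ is the weight already laid. The density $\rho$ is the force available for spreading, and $q$ accounts for $\rho$, for $\tau$, and for any surplus.

\begin{definition}[Flow]
A \emph{flow} consists of nested increasing intervals $J_t$, for $0\le t\le T$, of positive length and with Lipschitz endpoints, together with nonnegative functions $a,\rho,q$ of $(x,t)$ that vanish outside $\Omega=\{(x,t):x\in J_t\}$ and satisfy the following conditions.
\begin{itemize}
\item[(F1)] The functions $a$ and $\rho$ are continuous on $\Omega$, and $a=0$ at the ends of $J_t$.
\item[(F2)] On $\Omega$, the function $q$ is bounded, bounded away from $0$, and at least $\rho+\tau$, where $\tau=\int_0^ta\,dt$.
\item[(F3)] For each $t$ we have $q(\cdot,t)=q(\cdot,0)+\kappa\,\partial_x^2\int_0^ta\rho\,dt$ in the sense of distributions.
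\end{itemize}
Its \emph{weight} is $\int q(x,0)\,dx$ and its \emph{reach} is $\max J_T-\max J_0$.
\end{definition}

\begin{theorem}\label{thm:realize}
If there is a flow of weight $n_0$ and reach $d_0$, then $\liminf D(n)/n^{1/3}\ge d_0/n_0^{1/3}$.
\end{theorem}

\begin{proof}
Rescale time so that $a\le1$. Fix $\lambda\in(1,2)$, and choose $\beta>0$ with $(\lambda^2-\lambda)q\ge7\beta$ on~$\Omega$. Large integers $M$ and $H$ will be chosen later, independently of~$n$. All $o(\cdot)$ terms refer to $n\to\infty$ and are uniform in place and time. Define $L$, $m$, and $\delta$ by
\[
n=\lambda^2L^3n_0,\qquad m=L^2/3,\qquad \delta=MH/(4m).
\]
We evaluate functions of $x$ at site $j$ by putting $x=j/(3L)$, and we let
$\bar q_t(j)=\int(1-|u|)_+\,q\bigl(\frac{j+u}{3L},t\bigr)\,du$. Since $\kappa(3L)^2=4m$, condition (F3) gives
\begin{equation}\label{eq:increment}
m\bar q_{t+\delta}-m\bar q_t=\Delta\Bigl(4m^2\int_t^{t+\delta}a\rho\,dt\Bigr).
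\end{equation}

Let $S_t$ be the smallest segment that contains all sites $j$ within distance $1$ of $3LJ_t$. The \emph{depth} of a site of $S_t$ is its distance from the nearer end site. Put $b_t=\min(\text{depth},3)^2$ on $S_t$ and $b_t=0$ elsewhere. Then $\Delta b_t$ takes the values $1,2,2,-5$ at depths $0,1,2,3$ and is otherwise zero. Set
\[
\bar\mu_t=\lambda^2m\bar q_t+\beta m\,\Delta b_t .
\]
At depth at least $3$ we have $\bar\mu_t\ge m(\lambda\rho+\lambda\tau+\beta)$ for large~$n$. At smaller depths we have $\bar\mu_t\ge\beta m$, while $a$ and $\tau$ are $o(1)$.

Place the edge of the table at the right end of $S_0$, and let the table exert the load $\bar\mu_0$, whose total is~$n$. For $t=0,\delta,2\delta,\ldots\le T$ we shall build a stack that is in equilibrium under the top load $\mu_t=\bar\mu_t-G_t$, where $G_0=0$, the function $G_t$ is supported in $S_t$, and
\begin{equation}\label{eq:invariant}
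|G_t|\le m\Bigl(\lambda\tau(\cdot,t)+\frac{\beta t}{2T}\Bigr).
\end{equation}

\emph{A weightless run.} Suppose that time $t$ has been reached. For $1\le i\le M$ put
\[
U_i=\lambda^2mH\rho\,\min\bigl(1,(Ma-i+1)_+\bigr),
\]
evaluated at time~$t$. By (F1), $U_i/m$ comes from a uniformly continuous function of $(x,t)$ that vanishes outside the interior of~$J_t$. Hence $\Delta U_i=o(m)$. The bounds above give $\mu_t=O(m)$ and
\begin{equation}\label{eq:capacity}
\mu_t(j)\ge\tfrac13\beta m+U_i(j\pm1)/(\lambda H)\qquad(j\in S_t).
\end{equation}

We add the functions $\Delta U_i$ one at a time. Before stage $i$ the load is $\mu=\mu_t+o(m)$, with support~$S_t$. The \emph{pillars} are the two end pairs of $S_t$ and every $M$th pair between them. Let $S'$ consist of the pillars and the pairs with a site within distance $1$ of the support of~$U_i$. Let $\mu'$ be obtained by sweeping $\mu$ onto~$S'$. Stage $i$ is the run
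\[
\mu\ \longrightarrow\ \mu'\ \longrightarrow\ \mu'+\Delta U_i\ \longrightarrow\ \mu+\Delta U_i .
\]
Its outer parts come from Lemma~\ref{lem:rearrange}. Its middle part comes from Lemma~\ref{lem:straight} and~\eqref{eq:capacity}, and has at most $\lambda H+3$ rows.

We have $\sum_iU_i=4\lambda^2m^2\delta a\rho$. By~\eqref{eq:increment}, the load after $M$ stages differs from $\bar\mu_{t+\delta}-G_t$ by $\Delta U$ with $|U|\le9\beta m+o(m)$. The load $\bar\mu_{t+\delta}-G_t$ is $(\beta m/3)$-strong, and its support $S_{t+\delta}$ exceeds $S_t$ by at most one pair at each end. One more use of Lemma~\ref{lem:rearrange} takes us to it.

The whole run fills $S_{t+\delta}$, has length bounded independently of $n$, and is $\eta m$-strong for a fixed $\eta>0$. At most $H_1$ of its rows come from Lemma~\ref{lem:rearrange}, where $H_1$ depends on $M$ but not on $H$ or~$n$.

\emph{The weights.} Call a block \emph{working} if it is used in the middle part of a stage and covers no pillar. For such a block let $g_B=\frac12$ at its two inner sites. For any other used block, choose $M$ consecutive sites of $S_{t+\delta}$ that include a site of $B$, and let $g_B$ be the affine function on them with the correct total and moment. Then $g_B=O(1/M)$. Lemma~\ref{lem:weights} gives a stack with top load $\bar\mu_{t+\delta}-G_{t+\delta}$, where $G_{t+\delta}=G_t+\sum g_B$.

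Fix a site $j$. The working blocks of stage $i$ contribute at most $(\lambda H+3)/4$ there. They contribute nothing unless $U_i$ is nonzero within three sites of $j$, which happens for at most $Ma(j,t)+2$ values of~$i$. The other blocks of the middle parts contribute $O(1/M)$ per row, since only $O(1)$ pillars are within range. The remaining rows contribute $O(H_1)$. As $m\delta=MH/4$,
\[
\sum_B|g_B(j)|\le m\delta\Bigl(\lambda a(j,t)+O\Bigl(\frac1M+\frac{H_1}{H}\Bigr)\Bigr),
\]
with an absolute implied constant. Choose $M$, and then $H$, so that the error term is at most $\beta/(3T)$. Since $\tau(j,t+\delta)-\tau(j,t)=\delta a(j,t)+o(\delta)$, inequality~\eqref{eq:invariant} holds at time $t+\delta$.

\emph{The top.} At the last time $t$, choose pairs of $S_t$ whose successive indices differ by $2$ or $3$, including both end pairs. Sweep $\mu_t$ onto them, using Lemmas~\ref{lem:rearrange} and~\ref{lem:weights} with each $g_B$ supported on a nearest chosen pair. We can make the final total on each chosen pair an integer, as follows. Going from left to right, add to $g_B$, for the top block $B$ covering the current pair, a bounded function on this pair and the next that has total and moment zero and removes the fractional part from the current pair. The last total is then an integer as well, since all the totals add up to $n$ minus the number of blocks used.

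Finally, replace the load on each chosen pair by a vertical tower of that many blocks, centered on the resultant. The centers are at least $1$ apart, so the towers do not overlap. We have built a balanced stack of exactly $n$ blocks with overhang at least $Ld_0-O(1)$. Letting $\lambda$ tend to $1$ completes the proof.
\end{proof}

\section{Optimal flows}\label{sec:flows}

We begin with the equation that defines~$c$.

\begin{lemma}\label{lem:ode}
Problem~\eqref{eq:ode} has a unique nonnegative solution on $[0,\infty)$. The limit $\Lambda=\lim k/p^2$ exists and satisfies $\frac{13}6\le\Lambda\le\frac{45}{16}$. Thus $\frac85\le c^3\le\frac{27}{13}$.
\end{lemma}

\begin{proof}
The number $h$ is the mean of $y\in[p,p+1]$ for the weight $y^{-1/3}(k+y)^{-3/2}$. Multiplying a weight by an increasing function raises the mean. Hence $h$ increases with $k$, and $p<h<u$, where $u=p+\frac12$. Direct integration gives
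\[
h(p,0)\ge5p^{5/6}\bigl((p+1)^{1/6}-p^{1/6}\bigr),
\]
so $1/h(p,0)$ is integrable at~$0$. The right side of~\eqref{eq:ode} lies between $1$ and $1+2k/h(p,0)$, and Carath\'eodory's existence theorem gives a global solution, with $k\ge p$. For $k_1>k_2$ we have
\[
\frac{k_1}{h(p,k_1)}-\frac{k_2}{h(p,k_2)}\le\frac{k_1-k_2}{h(p,0)} .
\]
By Gronwall's inequality, the solution is unique and lies below every supersolution starting at~$0$.

The function $f=(k+u)/u^2$ has $f(0)=2$ and $f'=2k(u-h)/(hu^3)>0$. Comparison with the weight $(k+y)^{-3/2}$ gives
\[
h\le\sqrt{(k+u)^2-\tfrac14}-k\le u-\frac1{8(k+u)}.
\]
Since $k/(k+u)=1-1/(fu)$, it follows that $f'\ge\frac1{4u^4}(1-\frac1{2u})$. Integrating, we get $\Lambda=\lim f\ge2+\frac16$.

For the upper bound put $\bar k=(45p^2+29p)/16$, $k_1=29p/16$, and $b=32p/13$. The expression
\[
3-\frac{b+y}{3y}-\frac{3(b+y)}{2(k_1+y)}
\]
vanishes at $y=p$ and increases with~$y$. So $(b+y)^3y^{-1/3}(k_1+y)^{-3/2}$ increases for $y\ge p$, and comparison with the weight $(b+y)^{-3}$ gives
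\[
h(p,\bar k)\ge h(p,k_1)\ge u-\frac1{4(b+u)}=\frac{2\bar k}{\bar k'-1}.
\]
Thus $\bar k$ is a supersolution, and $k\le\bar k$.
\end{proof}

\begin{definition}[Profile]
The \emph{profile} with \emph{constant} $K\ge0$ and \emph{foot} $z$ is the continuous function $w$ that vanishes for $x\le z$ and, for $x>z$, is positive and satisfies $w'=3\sqrt{K+w^{3/2}}$.
\end{definition}

A profile is convex and satisfies $\kappa w''=\sqrt w$ for $x>z$. Also $w\ge(\frac34(x-z)_+)^4$, with equality when $K=0$.

We use the solution of~\eqref{eq:ode} to define a family of profiles. Primes now denote derivatives in $x$, and other derivatives are written as subscripts. Take $s=\int_0^p2\,dp/h\in[0,\infty)$ as the parameter, so that $p_s=h/2$ and $k_s=k+h/2$. Put
\[
\gamma=e^s,\qquad K=\gamma k,\qquad P=\gamma p,\qquad Q=\gamma(p+1).
\]
As $h=p+O(1)$, the ratio $\gamma/p^2$ has a positive finite limit. Define $l(s)$ by
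\begin{equation}\label{eq:l}
l_s=\frac{\gamma h-P}{9P^{1/3}\sqrt{K+P}},\qquad l(\infty)=0 .
\end{equation}
This makes sense, and $l(0)$ is finite, because $dl/dp$ is $O(p^{-2})$ at infinity and $O(p^{-5/6})$ at~$0$. Let $w=w(\cdot,s)$ be the profile with constant $K$ for which $w(l)^{3/2}=P$, and define $r(s)$ by $w(r)^{3/2}=Q$. Finally, put
\[
\rho=\sqrt w,\qquad v=w_s-w .
\]

\begin{lemma}\label{lem:family}
Let $s>0$. Then $v$ is positive on $(l,r)$, where $-\rho_s=\kappa v''-v/\rho$. At each endpoint $e\in\{l,r\}$ we have $v=0$ and $\rho e_s=\kappa v'$. Moreover $l_s>0>r_s$.
\end{lemma}

\begin{proof}
Differentiating $\kappa w''=\rho$ gives $\kappa v''=\rho_s-\rho$, while $v/\rho=2\rho_s-\rho$. This proves the differential equation. Differentiating $w'^2=9(K+\rho^3)$, and using $K_s=2K+\gamma h/2$, gives
\begin{equation}\label{eq:wronskian}
v'w'-vw''=\tfrac94(\gamma h-\rho^3),\qquad\text{that is,}\qquad
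\Bigl(\frac v{w'}\Bigr)'=\frac{\gamma h-\rho^3}{4(K+\rho^3)} .
\end{equation}
Both $Y=P$ and $Y=Q$ satisfy $Y_s=Y+\gamma h/2$. Differentiating $w(e)^{3/2}=Y$ therefore gives
\begin{equation}\label{eq:ends}
\rho\,(v+w'e_s)=\tfrac13(\gamma h-Y)\qquad\text{at }x=e.
\end{equation}
With~\eqref{eq:l}, this shows that $v(l)=0$. Under the substitution $\rho^3=\gamma y$ we have
\begin{equation}\label{eq:subst}
dx=\tfrac29\gamma^{1/6}y^{-1/3}(k+y)^{-1/2}\,dy .
\end{equation}
So $v/w'$ is a positive multiple of $\int_p^y(h-u)u^{-1/3}(k+u)^{-3/2}\,du$. By~\eqref{eq:h}, this is positive for $p<y<p+1$ and zero at $y=p+1$. The remaining claims follow by comparing~\eqref{eq:wronskian} with~\eqref{eq:ends} and using $P<\gamma h<Q$.
\end{proof}

\begin{lemma}\label{lem:identities}
Let $W(s)=\int_l^r\rho^3\,dx$ and $d_*=r(0)+\frac23$. For $s>0$,
\begin{equation}\label{eq:W}
W_s=\int_l^r\rho\,w_s\,dx,\qquad 3W=\int_l^r\rho\,(d_*-x)\,w'\,dx .
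\end{equation}
As $s\to\infty$ we have $r\to0$, $\;w(0)/w'(0)\to d_*/3$, and $\int_l^r\rho\,dx\to n_*$, where $n_*=(d_*/c)^3$.
\end{lemma}

\begin{proof}
All integrals are over $[l,r]$. By Lemma~\ref{lem:family},
\[
Qr_s-Pl_s=\kappa\bigl[wv'-w'v\bigr]_l^r=\int\bigl(w(\rho_s-\rho)-\rho v\bigr)=-\tfrac12\int\rho w_s .
\]
Since $W_s=\frac32\int\rho w_s+Qr_s-Pl_s$, the first identity follows. As $\rho w'=\frac23(\rho^3)'$, an integration by parts turns the second identity into
\[
d_*=\tfrac72W/\gamma+(p+1)r-pl .
\]
This holds at $s=0$, where $K=P=0$, $r-l=\frac43$, and $W=\frac4{21}$. The derivative of the right side, multiplied by $\gamma$, is
\[
\tfrac72\int\rho v+\tfrac12\gamma h(r-l)-\tfrac12\int\rho w_s=3\int\rho v+\tfrac12\int(\gamma h-\rho^3).
\]
This vanishes, because~\eqref{eq:wronskian} gives
$\int\rho v=\frac23\int(K+\rho^3)'\,v/w'=-\frac16\int(\gamma h-\rho^3)$.

Now let $s\to\infty$. By~\eqref{eq:subst} we have $r-l=O(1/p)$, so $[l,r]$ shrinks to the point~$0$. Since $Q/P\to1$ and $Q/K\to0$, we have $w\sim P^{2/3}$ and $w'\sim3\sqrt K$ on this interval. The second identity then shows that $3w(0)/w'(0)$ and $P^{2/3}/\sqrt K$ tend to~$d_*$. Finally,
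\[
\int\rho=\kappa\bigl[w'\bigr]_l^r\sim\frac{2\gamma}{9\sqrt K}
=\frac{2k}{9p^2}\Bigl(\frac{P^{2/3}}{\sqrt K}\Bigr)^3\longrightarrow\frac{d_*^3}{c^3}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
$D(n)\ge(c-o(1))\,n^{1/3}$.
\end{theorem}

\begin{proof}
Fix $0<s_0<s_1$. We construct a flow in two parts. In the first part $t=s_1-s$, where $s$ decreases from $s_1$ to~$s_0$. We take $J_t=[l,r]$, and on this interval we take $\rho$ as above, $a=v/\rho$, and $q=\rho+\tau$. The differential equation in Lemma~\ref{lem:family} says that $q_t=\kappa(a\rho)''$ inside $J_t$, and the endpoint conditions say that the point masses on the two sides of this equation also agree. So (F3) holds.

Let $[l_0,r_0]$ be the final interval of the first part, and $\rho_0$ the final value of~$\rho$. At time $u$ into the second part put $z=l_0+u$ and $\hat r=r_0+u/3$. The interval is now $[l_0,\hat r]$, and on it
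\[
\rho=\tfrac9{16}(x-z)_+^2,\qquad a=\frac{9(x-z)_+(\hat r-x)}{4(\hat r-z)},\qquad q=\rho+\tau+\omega ,
\]
where $\omega=\rho_0-\frac9{16}(x-l_0)^2$ on $[l_0,r_0]$ and $\omega=0$ elsewhere. Differentiation gives $\rho_u=\kappa(a\rho)''-a$, and $\rho\hat r_u=-\kappa(a\rho)'$ at~$\hat r$, so (F3) continues to hold. We stop just before $z$ catches up with $\hat r$, which would happen at the point $r_0+\frac12(r_0-l_0)$.

The surplus $\omega$ is positive on $[l_0,r_0]$, since the foot of $w(\cdot,s_0)$ is to the left of~$l_0$. On $[r_0,\hat r]$ the continuous function $\rho+\tau$ is positive. Hence (F2) holds. To obtain continuity where the parts meet, reparametrize time so that $a$ tends to $0$ there from both sides. Then insert a pause during which $a=0$, $q$ is fixed, and $\rho$ decreases linearly to its new value.

As $s_0\to0$ and $s_1\to\infty$, the weights of these flows tend to $n_*$, and their reaches can be made to tend to $r(0)+\frac23=d_*$. Since $d_*=c\,n_*^{1/3}$, Theorem~\ref{thm:realize} gives the result.
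\end{proof}

\section{Arbitrary stacks}\label{sec:upper}

By Lemma~\ref{lem:dual}, an upper bound on overhang follows from a lower bound on cost. We obtain one by moving a profile up through the tiles. The family of Section~\ref{sec:flows} supplies a function that measures the progress of the profile.

\begin{lemma}\label{lem:field}
Fix $d\in\mathbb R$. To each profile $w$ with constant $K>0$ and foot $z<d$ one can assign an interval $I\subset(z,d)$ so that $F(w)=\int_Iw^{3/2}\,dx$ is a smooth function of $(K,z)$ with the following properties, in which $\xi=K/(d-z)^6$.
\begin{itemize}
\item[(i)] Along any smooth family of such profiles, $\frac{d}{dt}F(w)=\int_I\sqrt w\,w_t\,dx$.
\item[(ii)] As $\xi\to0$, we have $F(w)\sim(d-z)^7/672$.
\item[(iii)] As $\xi\to\infty$, we have $F(w)\sim c^{-3}\max_{x\le d}(d-x)^3w(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
By translation we may assume that $d=d_*$. For $\lambda>0$, the \emph{dilate} $\lambda^4w(d+(x-d)/\lambda)$ of a profile is a profile. Dilation multiplies $K$ by $\lambda^6$ and $d-z$ by $\lambda$, so it preserves~$\xi$. Its derivative at $\lambda=1$ is $\zeta=4w+(d-x)w'$.

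Consider the family $w(\cdot,s)$. Its feet satisfy $0<l-z\le P^{2/3}/(3\sqrt K)$. This bound tends to $0$ as $s\to0$ and stays bounded as $s\to\infty$. Hence $\xi$ tends to $0$ and to $\infty$ at the two ends of the family. If $\xi_s=0$ for some $s$, then $w_s$ is a multiple of~$\zeta$. But $w_s/w=1$ at both $l$ and $r$, whereas $\zeta/w=4+3(d-x)\sqrt{Kw^{-2}+w^{-1/2}}$ is strictly decreasing on $(z,d)$. So $\xi_s$ never vanishes.

It follows that every profile under consideration is a dilate of $w(\cdot,s)$ for a unique $(s,\lambda)$, and that these are smooth coordinates. Let $I$ be the corresponding dilate of $[l,r]$ about $d$, so that $F=\lambda^7W(s)$. The two identities~\eqref{eq:W} are exactly statement (i) for the directions $s$ and~$\lambda$.

Statements (ii) and (iii) are invariant under dilation, so we may take $w=w(\cdot,s)$. As $s\to0$ we have $W\to\frac4{21}$ and $d-z\to2$, which gives~(ii). As $s\to\infty$ we have $K\to\infty$ with $d-z$ bounded, so $w'\sim3\sqrt K$ uniformly on $(z,d]$. Lemma~\ref{lem:identities} then gives $z\to-d/3$. The function $(d-x)^3(x+d/3)$ is largest at $x=0$, so the maximum in (iii) is asymptotic to $d^3w(0)$. On the other hand, $W\sim n_*w(0)=c^{-3}d^3w(0)$.
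\end{proof}

\begin{definition}[Normalized function]
A convex, nondecreasing function $\psi$ on $(-\infty,1]$, with finitely many linear pieces and vanishing far to the left, is \emph{normalized} if
\[
\psi(0)=1,\qquad \psi(x)\le(1-x)^{-3}\ \ (x\le0),\qquad\psi(x)\le(1-x)^{-4}\ \ (0\le x<1).
\]
\end{definition}

Let $\psi$ be normalized. For every $\gamma>0$ we construct a function $\Psi=\Psi(\cdot,\gamma)\le\psi$ such that $\gamma\Psi$ is a profile, with $\Psi=\psi$ at two \emph{pins} $l\le0<r\le1$. From now on $K,z,l,r$ refer to this construction. Initially $l$ is the largest zero of $\psi$, and $r=1$. We increase $\gamma$ continuously. Whenever $\Psi$ reaches a corner of $\psi$ between the pins, that corner becomes the new left pin if its position is at most $0$, and the new right pin otherwise. (If several are reached at once, we take the innermost on each side.)

In the \emph{first phase}, $K=0$ and $\Psi=\gamma^{-1}(\frac34(x-z)_+)^4$, where $z=r-\frac43(\gamma\psi(r))^{1/4}$. For very small $\gamma$ this lies strictly below $\psi$ between the pins. While the pins are fixed,
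\begin{equation}\label{eq:phase1}
z_\gamma=-\frac{r-z}{4\gamma},\qquad\Psi_\gamma=\gamma^{-2}\bigl(\tfrac34\bigr)^4(x-z)_+^3(r-x).
\end{equation}
This phase ends at the first value $\gamma^\circ$ at which either $z=l$ or the left pin moves.

In the \emph{second phase} we determine $\sigma=K/\gamma^2$ from
\[
r-l=\int_{\psi(l)}^{\psi(r)}\frac{dy}{3\sqrt{\sigma+\gamma^{-1/2}y^{3/2}}},
\]
and we position the profile so that $\Psi(r)=\psi(r)$. Then $\sigma$ increases continuously from $0$, and it is smooth for $\gamma>\gamma^\circ$ while the pins are fixed. The integrand is the derivative of the inverse function $X(y)$ of~$\Psi$. Its $\gamma$-derivative changes sign just once as $y$ increases, from negative to positive. Since $X_\gamma$ vanishes at $\psi(l)$ and $\psi(r)$, it is negative between these values and positive outside them.

In both phases, therefore, $\Psi$ is nondecreasing in $\gamma$ between the pins and nonincreasing elsewhere. By convexity, the inequality $\Psi\le\psi$ between the pins needs to be checked only at corners of $\psi$, so it is maintained. The pins move finitely many times. The \emph{lenses}
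\[
\lens(\gamma)=\{(x,y):l<x<r,\ \Psi(x)<y\le\psi(x)\}
\]
shrink as $\gamma$ increases. Put
\[
\Phi(\gamma)=\int_l^r\sqrt{\gamma\Psi}\;\Psi_\gamma\,dx .
\]

\begin{lemma}\label{lem:sweep}
For each $\eps>0$ there are $0<\gamma_-<\gamma_+$ and $C$ such that, for every normalized $\psi$,
\[
\int_{\gamma_-}^{\gamma_+}\Phi\,d\gamma\ge c^{-3}-\eps ,
\]
and such that $\Psi$ and $\Psi'$ are at most $C$ on $(-\infty,1]$ whenever $\gamma\ge\gamma_-$.
\end{lemma}

\begin{proof}
All the estimates below are uniform in~$\psi$. Evaluating $\gamma^{-1}(\frac34(x-z)_+)^4\le\Psi\le(1-x)^{-4}$ at $x=(1+z_+)/2$ gives $(1-z_+)^8\le(16/3)^4\gamma$. By choosing $\gamma_-$ small we can thus make $d=z(\gamma_-)$ positive and as close to $1$ as we wish. In particular, $\gamma_-$ lies in the first phase.

As $0\le\Psi(0)\le1$ and $\Psi(\frac12)\le16$, the right derivative of $\Psi$ at $0$ is at most~$32$. The equation $\kappa\Psi''=\sqrt{\Psi/\gamma}$, which holds for $x>l$, now gives the bound~$C$.

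Next let $\gamma$ be large. We have $\psi(x)\ge1+\alpha x$ for some $\alpha\ge3$. So $\Psi(x)\ge1+\alpha x$ at $x=r$ and at $x=\max(l,-\frac13)$. Between these points $\Psi''=O(\gamma^{-1/2})$, and hence $\Psi(0)\to1$ as $\gamma\to\infty$. As $\Psi(-1)\le\frac18$, eventually $\Psi'(0)\ge\frac12$. Thus $\sigma$ is bounded away from $0$, and $-z\le1/(3\sqrt\sigma)$ is bounded. It follows that $\xi=\sigma\gamma^2/(d-z)^6\to\infty$.

In the first phase, \eqref{eq:phase1} gives
\[
\Phi=\frac{(3/4)^6(r-z)^7}{42\gamma^2}=\frac{6^6}{672}\,\gamma^5|z_\gamma|^7 .
\]
By H\"older's inequality, and since $\int_0^{\gamma^\circ}\gamma^{-5/6}\,d\gamma=6(\gamma^\circ)^{1/6}$,
\[
\int_{\gamma_-}^{\gamma^\circ}\Phi\,d\gamma\ge\frac{(d-z(\gamma^\circ))^7}{672\,\gamma^\circ}
=\lim_{\gamma\downarrow\gamma^\circ}\frac{F(\gamma\Psi)}{\gamma},
\]
where the equality is Lemma~\ref{lem:field}(ii). In the second phase, Lemma~\ref{lem:field}(i) gives
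\[
\frac d{d\gamma}\,\frac{F(\gamma\Psi)}\gamma=\int_I\sqrt{\gamma\Psi}\;\Psi_\gamma\,dx\le\Phi ,
\]
because $\Psi_\gamma$ is nonnegative between the pins and nonpositive elsewhere. The integral in the statement is therefore at least the value of $F(\gamma\Psi)/\gamma$ at~$\gamma_+$. By Lemma~\ref{lem:field}(iii), this is at least $(c^{-3}-o(1))\,d^3\,\Psi(0)$ as $\gamma_+\to\infty$.
\end{proof}

We now return to the chords of a stack and to the numbers $\theta_i$ of Lemma~\ref{lem:tiles}.

\begin{lemma}\label{lem:cost}
Let a stack have overhang $d$. Suppose that $x_0=d-\ell$ is a point for which $\psi(x)=\psi_N(x_0+\ell x)/\psi_N(x_0)$ is normalized. Then, uniformly as $\ell\to\infty$,
\[
\sum_i\theta_iy_i\ge(c^{-3}-o(1))\,\ell^3\,\psi_N(x_0).
\]
\end{lemma}

\begin{proof}
Apply the same change of coordinates to all the functions $\psi_i$ and their tiles, keeping the notation. Blocks now have length $1/\ell$, and $A_i^2\le\kappa\ell^{-3}\theta_ie_i$. For every $\gamma>0$, the inequality of arithmetic and geometric means gives
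\begin{equation}\label{eq:amgm}
\ell^{-3}\theta_iy_i\ge2\sqrt{\gamma y_i}\,A_i-\kappa\gamma e_i .
\end{equation}
We must show that the left sides sum to at least $c^{-3}-o(1)$.

Fix $\eps>0$, take $\gamma_\pm$ and $C$ from Lemma~\ref{lem:sweep}, and fix $\gamma_-=\gamma_0<\dots<\gamma_M=\gamma_+$ with successive ratios at most $1+\eps$. Let $\lens_j=\lens(\gamma_j)$. Let $f_j$ equal $\Psi(\cdot,\gamma_j)$ between its pins and $\psi$ elsewhere, and let $\lens_{M+1}=\emptyset$ and $f_{M+1}=\psi$. Put
\[
E_j=\tfrac12\int(f_j'^2-\psi'^2)\,dx,\qquad R_j=\iint_{\lens_j\setminus\lens_{j+1}}\sqrt y\,dx\,dy .
\]
Between its pins, $f_j$ satisfies the Euler equation of the convex functional $\int(\frac12\kappa\gamma_jf'^2+\frac23\sqrt{\gamma_j}f^{3/2})$. So it minimizes this functional among nonnegative functions with the same end values. Comparison with $f_{j+1}$ gives
\begin{equation}\label{eq:minimal}
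\kappa\gamma_j(E_j-E_{j+1})\le\sqrt{\gamma_j}\,R_j\qquad(0\le j\le M).
\end{equation}

\emph{Energies.} Fix $j\le M$ and work between the pins $l,r$ of~$f_j$. Where $\psi_0$ is positive its slope is at least $\ell$, which we may assume exceeds~$C$. As $f_j(r)\ge\psi_0(r)$, we have $f_j\ge\psi_0$ on $[l,r]$. In particular, the tiles cover~$\lens_j$.

The convex functions $g_i=\max(\psi_i,f_j)$ lead from $g_0=f_j$ to $g_N=\psi$, and they all agree at the pins. Since $g_i=\max(g_{i-1},\varphi_i)$ is affine on the interval where it differs from $g_{i-1}$,
\[
\tfrac12\int_l^r(g_{i-1}'^2-g_i'^2)=\tfrac12\int_l^r(g_i'-g_{i-1}')^2 .
\]
This is nonnegative, and it equals $e_i$ if $T_i\subset\lens_j$. Summing over $i$, we obtain
\begin{equation}\label{eq:energy}
\sum_{T_i\subset\lens_j}e_i\le E_j .
\end{equation}

\emph{Areas.} If $T_i$ meets $\lens_j$, then $\varphi_i>f_j$ at some point between the pins, while $\varphi_i(r)\le\psi(r)=f_j(r)$. So $\varphi_i$ has slope at most $C$, and $T_i$ lies in a box of width $1/\ell$ with $y_i\le y\le y_i+C/\ell$. If such a tile is not contained in $\lens_j$, it meets the graph of $\Psi(\cdot,\gamma_j)$, and hence lies within vertical distance $2C/\ell$ of that graph.

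On $\lens_0$ we have $y\le C$, and also $y\le(1-x)^{-3}$ for $x\le0$. Thus the tiles that cross one of the $M+1$ graphs contribute $O(1/\ell)$ to $\iint_{\lens_0}\sqrt y$. Also $\lens_0$ has bounded area, and $\sqrt y\le\sqrt{y_i}+\sqrt{C/\ell}$ on each tile that meets it. Writing $\mathcal T_j$ for the set of indices of the nonempty tiles contained in $\lens_j\setminus\lens_{j+1}$, we conclude that
\begin{equation}\label{eq:area}
\sum_{i\in\mathcal T_j}\sqrt{y_i}\,A_i\ge R_j-o(1).
\end{equation}

Summation by parts, with~\eqref{eq:energy} and~\eqref{eq:minimal}, gives
\[
\sum_j\kappa\gamma_j\sum_{i\in\mathcal T_j}e_i\le\sum_j\kappa\gamma_j(E_j-E_{j+1})\le\sum_j\sqrt{\gamma_j}\,R_j .
\]
Now use~\eqref{eq:amgm} with $\gamma=\gamma_j$ for $i\in\mathcal T_j$, and apply~\eqref{eq:area}. Since $R_j=\int_{\gamma_j}^{\gamma_{j+1}}\gamma^{-1/2}\Phi\,d\gamma$ for $j<M$, we get
\[
\ell^{-3}\sum_i\theta_iy_i\ge\sum_j\sqrt{\gamma_j}\,R_j-o(1)\ge\frac{c^{-3}-\eps}{\sqrt{1+\eps}}-o(1).
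\]
As $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k$ be the solution of~\eqref{eq:ode}, and let $\Lambda=\lim_{p\to\infty}k(p)/p^2$. Then
\[
\lim_{n\to\infty}\frac{D(n)}{n^{1/3}}=\lim_{n\to\infty}\frac{D^*(n)}{n^{1/3}}=c=\Bigl(\frac9{2\Lambda}\Bigr)^{1/3}.
\]
\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm:lower}, it suffices to show that a balanced loaded stack of weight $n$ and overhang $d$ has $n/d^3\ge c^{-3}-o(1)$ as $d\to\infty$. Let
\[
g(x)=(d-x)^3\min\bigl(1,(d-x)/d\bigr),
\]
and let $x_0=d-\ell$ maximize $g\psi_N$ on $(-\infty,d]$. The maximum is positive, so $\ell>0$ and $0<\psi_N(x_0)\le1$. The ratio $g(x_0+\ell x)/g(x_0)$ is at least $(1-x)^3$ for $x\le0$ and at least $(1-x)^4$ for $0\le x\le1$. Hence $x_0$ satisfies the hypothesis of Lemma~\ref{lem:cost}. By Lemma~\ref{lem:dual} and the choice of~$x_0$,
\[
\frac n{d^3}\ge\frac{\cost}{g(0)\psi_N(0)}\ge\max\Bigl(1,\frac d\ell\Bigr)\frac{\cost}{\ell^3\psi_N(x_0)} .
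\]
If $\ell\le d^{1/5}$, the right side is at least $d^{1/5}/2$, because $\cost\ge\frac12$. Otherwise $\ell$ is large, and Lemmas~\ref{lem:tiles} and~\ref{lem:cost} show that the right side is at least $c^{-3}-o(1)$.
\end{proof}

\begin{corollary}\label{cor:brick}
A balanced brick-wall stack of weight $n$, loaded or not, has overhang at most $\bigl((27/32)^{1/3}c+o(1)\bigr)n^{1/3}$. This is less than $0.945\,D(n)$ for all large~$n$.
\end{corollary}

\begin{proof}
Repeat the last proof using $\cost\ge\frac{32}{27}\sum\theta_iy_i$, from Lemma~\ref{lem:tiles}.
\end{proof}

\section{Open problems}\label{sec:open}

We have found no expression for $\Lambda$ in terms of familiar constants. Is there one?

Our construction uses large holes and says little about stacks of practical size. What is the order of magnitude of $cn^{1/3}-D(n)$? Theorem~\ref{thm:main} shows that $D^*(n)-D(n)=o(n^{1/3})$, but the conjecture of Paterson and Zwick that this difference tends to $0$ is much stronger.

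By Corollary~\ref{cor:brick}, the vases and oil lamps of~\cite{PZ} are not asymptotically optimal among all stacks. We do not expect the bound in that corollary to be sharp, since its proof does not use the contiguity of the rows. The best constant for brick-wall stacks, and their limiting shapes, remain to be determined.

\end{document}
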